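\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}

\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\cX{\mathscr{X}}
\newcommand\BH{\mathbb{H}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\mrT{\mathrm{T}}
\newcommand\One{\mathbf{1}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\vep{\varepsilon}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Maximal operators]{Contact graphs and sharp $L^p$ bounds \\ for the Hardy--Littlewood maximal operator \\ beyond Gromov hyperbolicity}
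\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally doubling geodesic metric measure space in which balls of radius $r\geq1$ have measure between $c\,a^r$ and $C\,b^r$, and set $\tau:=\log_ab$. Chalmoukis, Meda and Santagati proved that if $X$ is Gromov hyperbolic and $1<a\leq b<a^2$, then the centred Hardy--Littlewood maximal operator is bounded on $L^p(X)$ for $p>\tau$ and is of weak type $(\tau,\tau)$. We replace hyperbolicity by much weaker assumptions. Both conclusions hold on surfaces of finite genus, on graphs excluding a minor, and on spaces which embed coarsely in a real hyperbolic space. The $L^p$ bounds hold whenever the average number of contacts in systems of balls is subexponential in the radius. This is the case if the separation profile of $X$ is $O(n/\log^\gamma n)$ for some $\gamma>1$, while the conclusion is false for $\gamma=1$. We also settle the critical case $b=a^2$: on Gromov hyperbolic spaces the operator is of restricted weak type $(2,2)$, and in general no better, whereas on planar graphs it may be unbounded on $L^p$ for all finite $p$.
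\end{abstract}

\maketitle

\section{Introduction} \label{s: intro}

This paper deals with the centred Hardy--Littlewood (HL) maximal operator on spaces of exponential volume growth. Our main result, Theorem~\ref{t: main} below, shows that the sharp $L^p$ bounds known on Gromov hyperbolic spaces hold on a far larger class of spaces, with no assumption of curvature or homogeneity. The main tool is a family of graphs, which we call \textit{contact graphs}, recording the tangencies in finite systems of balls.

Let $(X,d,\mu)$ be a metric measure space, with open balls $B_r(x)$. The operator in question is
$$
\cM f(x):=\sup_{r>0}\,\frac{1}{\mu\big(B_r(x)\big)}\int_{B_r(x)}|f|\wrt\mu .
$$
For $1<a\leq b$, let $\cX_{a,b}$ be the class of geodesic spaces with a locally doubling Borel measure of \textit{$(a,b)$-pinched exponential growth}, that is,
\begin{equation}\label{f: pinched}
c\,a^r\leq\mu\big(B_r(x)\big)\leq C\,b^r \qquad\forall x\in X\quad\forall r\geq1
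\end{equation}
for some positive constants $c$ and $C$. Throughout, $\tau:=\log_ab$.

We first recall what is known. J.-O.~Str\"omberg \cite{Str} established the weak type $(1,1)$ of $\cM$ on noncompact symmetric spaces, and Damek--Ricci spaces were treated in \cite{ADY}. The index $\tau$ enters when the rate of growth varies from place to place. It appears in an example of Str\"omberg, analysed in \cite[Theorem~7.1]{MPSV}, and in the work of M.~Levi, S.~Meda, F.~Santagati and M.~Vallarino \cite{LMSV}. The latter proved restricted weak type $(\tau,\tau)$ on trees with valences between $a+1$ and $b+1$, for $b\leq a^2$.

Our starting point is the theorem of N.~Chalmoukis, Meda and Santagati \cite[Theorem~1.1]{ChMS}: \textit{if $b<a^2$ and $X\in\cX_{a,b}$ is Gromov hyperbolic, then $\cM$ is of weak type $(\tau,\tau)$, hence bounded on $L^p(X)$ for $p>\tau$.} As explained there, $\tau$ cannot be lowered, and nothing survives if $b>a^2$. The case $b=a^2$ is not covered.

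Beyond hyperbolic spaces, K.~Fujiwara and A.~Nevo \cite{FN} obtained maximal inequalities on several classes of groups, using rapid decay and precise growth estimates. In the opposite direction, Fujiwara \cite[Theorem~C]{F} showed that on the Lie group $\mathrm{Sol}$, where $\mu(B_r(x))\asymp\e^r$ for $r\geq1$, the operator $\cM$ is unbounded on $L^p$ for every finite $p$. A rescaled copy of $\mathrm{Sol}$ belongs to any given class $\cX_{a,b}$. So some geometric assumption must be added to \eqref{f: pinched}, and we ask how little is enough.

Roughly, two balls of a finite system are \textit{in contact} if they are tangent at a point which stays away from the other balls. The \textit{contact function} of $X$ is the largest average number of contacts in a system of balls of radii at most $r$; see Definition~\ref{def: contact}. On every space in $\cX_{a,b}$ it grows at most exponentially. We say that $X$ has \textit{subexponential contact} if it is at most $\e^{o(r)}$, and \textit{bounded contact} if it is bounded. The other notions in the next statement, namely the separation profile $\sep_X$, minors and regular maps, are recalled in Section~\ref{s: background}.

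\begin{theorem}\label{t: main}
Suppose that $1<a\leq b<a^2$ and that $X$ belongs to $\cX_{a,b}$.
\begin{enumerate}
\item If $X$ has subexponential contact, then $\cM$ is bounded on $L^p(X)$ for all $p>\tau$. This applies if $\sep_X(n)=O(n/\log^\gamma n)$ for some $\gamma>1$.
\item If $X$ has bounded contact, then $\cM$ is also of weak type $(\tau,\tau)$. This applies if $X$ is Gromov hyperbolic, and if $X$ excludes a minor.
\item Both conclusions hold if $X$ admits a regular map, for instance a coarse embedding, into a real hyperbolic space.
\end{enumerate}
\end{theorem}

Each of (ii) and (iii) contains the theorem of \cite{ChMS}. Part (ii) covers all planar graphs and all Riemannian surfaces of finite genus in $\cX_{a,b}$. Part (iii) covers connected subgraphs of hyperbolic graphs of bounded valence, with their own path metric, however distorted. The condition on $\sep_X$ and the assumption in (iii) are invariant under quasi-isometries. Since the separation profile of $\mathrm{Sol}$ is comparable to $n/\log n$ \cite{HMT}, part (i) is false for $\gamma=1$. For the same reason, $\e^{o(r)}$ cannot be replaced by $\e^{O(r)}$.

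For hyperbolic spaces we complete the range of the parameters.

\begin{theorem}\label{t: critical}
Suppose that $b=a^2$ and that $X\in\cX_{a,b}$ is Gromov hyperbolic. Then $\cM$ is bounded from $L^{2,1}(X)$ to $L^{2,\infty}(X)$, and on $L^p(X)$ for all $p>2$.
\end{theorem}

The differences between these statements are unavoidable.

\begin{theorem}\label{t: examples}
The following hold:
\begin{enumerate}
\item if $1<a<b<a^2$, then $\cX_{a,b}$ contains a metric graph with $\sep_X(n)=O(\sqrt n)$ on which $\cM$ is not of restricted weak type $(\tau,\tau)$;
\item if $b=a^2$, then $\cX_{a,b}$ contains a metric tree on which $\cM$ is unbounded from $L^{2,q}$ to $L^{2,\infty}$ for every $q>1$;
\item if $b=a^2$, then $\cX_{a,b}$ contains a planar metric graph on which $\cM$ is not of weak type $(p,p)$ for any finite $p$.
\end{enumerate}
\end{theorem}

Thus the exact range for nontrivial $L^p$ bounds is $b\leq a^2$ for hyperbolic spaces, and $b<a^2$ for spaces with bounded or subexponential contact.

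The conditions in Theorem~\ref{t: main} are sufficient; we do not claim that they are necessary for an individual space. Corollary~\ref{c: products} extends part (i) to Riemannian products, and so to some spaces of higher rank. We have not been able to decide whether its conclusion holds on every CAT(0) space in $\cX_{a,b}$. We also do not treat the case $a=b$ of Theorem~\ref{t: examples}~(i).

The proof of Theorem~\ref{t: main}~(i)--(ii) has three parts:
\begin{enumerate}
\item the geometric assumptions force contact graphs to be sparse;
\item random sampling turns this into a bound for the number of pairs of points at a given distance, of the kind introduced on trees by A.~Naor and T.~Tao \cite{NT};
\item this bound implies the maximal inequalities.
\end{enumerate}
The sampling method is that of K.~Clarkson and P.~Shor \cite{CS}. N.~Bousquet et al.\ \cite{BCE} applied it to packings of balls in graphs excluding a minor, and Proposition~\ref{p: minors} is a coarse version of their Lemma~1. Here we sample balls of two different radii at two different rates, and then optimise the radii. In the hyperbolic case this replaces the construction of spider's webs in \cite{ChMS} by a short argument.

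Section~\ref{s: background} collects definitions and reduces matters to a discrete operator. Section~\ref{s: contact} estimates the contact function, and Section~\ref{s: bounds} contains the basic $\ell^q$ bounds. Theorems~\ref{t: critical} and~\ref{t: examples} are proved in Sections~\ref{s: critical} and~\ref{s: examples}. The main result and its corollaries are in Section~\ref{s: main}.

The letters $c$ and $C$ stand for positive constants that may change at each occurrence. They may depend on the space and on fixed exponents, but not on points, radii, sets or functions. The cardinality of a set $E$ is $|E|$, and $\|A\|_q$ is the norm of an operator $A$ on $\ell^q$ or $L^q$.

\section{Background and preliminary results} \label{s: background}

\subsection{Discretisation} \label{ss: net}
The measure $\mu$ is \textit{locally doubling} if for each $s>0$ the ratio $\mu(B_{2r}(x))/\mu(B_r(x))$ is bounded for $x\in X$ and $r\leq s$. Write $\cM_0$ and $\cM_\infty$ for the parts of $\cM$ corresponding to $r\leq1$ and $r>1$. Local doubling implies that $\cM_0$ is of weak type $(1,1)$ \cite[Proposition~6.1]{ChMS}. Hence we need only study $\cM_\infty$, and for this local doubling plays no role.

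Let $X\in\cX_{a,b}$. Fix a maximal subset $V$ of $X$ whose points have mutual distances at least $2$. The unit balls centred in $V$ are disjoint, so \eqref{f: pinched} gives a constant $C_0\geq1$ such that
\begin{equation}\label{f: count}
\big|\{v\in V: d(x,v)\leq r\}\big|\leq C_0\,b^r \qquad\forall x\in X\quad\forall r\geq0 .
\end{equation}
Fix a Borel map $\nu:X\to V$ with $d(x,\nu(x))<2$; it is the identity on $V$. Let $\Gamma$ be the graph on $V$ in which distinct points at distance at most $5$ are neighbours. It has bounded valence and is quasi-isometric to $X$. If $d(x,y)\leq1$, then $\nu(x)$ and $\nu(y)$ are equal or neighbours.

For functions $f$ on $V$ and integers $r\geq0$, set
$$
T_rf(v):=\sum_{w\in V:\,d(v,w)\leq r}f(w), \qquad \cN f:=\sup_{r\geq0}\,a^{-r}\,T_r|f| .
$$

\begin{lemma}\label{l: reduction}
Let $X\in\cX_{a,b}$.
\begin{enumerate}
\item A strong, weak or restricted weak type $(p,p)$ estimate for $\cN$ implies the same estimate for $\cM$.
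\item If $\|T_r\|_q\leq C\,b^{r/q}$ for some finite $q>\tau$ and all $r$, then $\cN$ is of weak type $(\tau,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\geq0$ on $X$, let $F(v)$ be the integral of $f$ over $\nu^{-1}(v)$. These cells have bounded measure. Hence $f\mapsto F$ is bounded from $L^p$ to $\ell^p$ for $1\leq p\leq\infty$ and, by interpolation, between the corresponding Lorentz spaces. The integral of $f$ over $B_R(x)$ is at most $T_{\lceil R\rceil+4}F(\nu(x))$. Therefore $\cM_\infty f\leq C\,(\cN F)\circ\nu$, and (i) follows.

To prove (ii), it suffices by homogeneity to estimate $|\{\cN f>1\}|$ for $f\geq0$. Let $\Omega$ be the set of $v\in V$ such that $a^{d(v,w)}\leq f(w)$ for some $w$. By \eqref{f: count}, $|\Omega|\leq C_0\sum_wf(w)^\tau$. Off $\Omega$ we have $T_rf=T_r(f\One_{\{f\leq a^r\}})$. By Chebyshev's inequality,
\begin{align*}
\big|\{\cN f>1\}\setminus\Omega\big|
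&\leq C\sum_{r\geq0}a^{-rq}\,b^r\sum_{w:\,f(w)\leq a^r}f(w)^q\\
&=C\sum_wf(w)^q\sum_{r\geq0:\,a^r\geq f(w)}a^{-r(q-\tau)}
\leq C\sum_wf(w)^\tau . \qedhere
\end{align*}
\end{proof}

\subsection{Gromov hyperbolicity and regular maps}
Write $(x,y)_w:=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$. The space $X$ is \textit{$\delta$-hyperbolic} if
\begin{equation}\label{f: Gromov}
(x,z)_w\geq\min\big((x,y)_w,(y,z)_w\big)-\delta \qquad\forall x,y,z,w\in X,
\end{equation}
and \textit{Gromov hyperbolic} if this holds for some $\delta\geq0$.

We say that $X$ admits a \textit{regular map} into a metric space $Y$ if there is $\psi:V\to Y$ such that neighbours in $\Gamma$ have images at bounded distance, and preimages of unit balls have bounded cardinality. Coarse embeddings, in particular quasi-isometric embeddings, restrict to regular maps. By a theorem of M.~Bonk and O.~Schramm \cite{BS}, every Gromov hyperbolic graph of bounded valence embeds quasi-isometrically in some real hyperbolic space $\BH^{n+1}$. So any such graph may serve as the target in Theorem~\ref{t: main}~(iii).

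\subsection{Graphs, minors and separation} \label{ss: graphs}
Graphs have no loops or multiple edges. The \textit{density} $\rho(H)$ of a finite graph $H$ is its number of edges divided by its number of vertices. We call $H$ a \textit{minor} of a graph $G$ if the vertices of $H$ can be represented by pairwise disjoint connected subgraphs of $G$, so that the subgraphs representing neighbours are joined by an edge. The minor has \textit{depth} $r$ if these subgraphs have radius at most $r$. Let $\nabla_r$ be the supremum of the densities of the minors of depth $r$ of $\Gamma$. These minors have valence at most $C^r$, so $\nabla_r\leq C^r$ for $r\geq1$.

We say that $X$ \textit{excludes a minor} if some finite graph is not a minor of any finite graph topologically embedded in $X$. In this case all minors of such embedded graphs have uniformly bounded density, by a theorem of W.~Mader \cite{Ma}.

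The \textit{separation profile} $\sep_X(n)$ is the least $s$ with the following property: from every subgraph of $\Gamma$ with $k\leq n$ vertices one can delete at most $s$ vertices so that all remaining components have at most $k/2$ vertices. Up to constants, it does not change if $\Gamma$ is replaced by a quasi-isometric graph of bounded valence \cite{BST}.

We use the following standard properties of treewidth (see \cite{Di}). It does not increase on passing to a minor, it is the maximum of the treewidths of the blocks, and it drops by at most $1$ when a vertex is deleted. A graph with a homomorphism into a tree whose fibres have at most $w$ points has treewidth less than $2w$. In a graph with $k$ vertices and treewidth $t$, one can delete at most $t+1$ vertices so that all remaining components have at most $k/2$ vertices. Conversely, by a theorem of Z.~Dvo\v r\'ak and S.~Norin \cite{DN2}, a subgraph of $\Gamma$ with at most $n$ vertices has treewidth at most $C\sep_X(n)$.

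\subsection{Contact graphs}
A \textit{system of balls} in $X$ is a finite family of pairs $(x_i,r_i)$, $i\in I$, with $x_i\in X$ and $r_i\geq0$. Repetitions are allowed. We set
$$
\phi_i(z):=d(z,x_i)-r_i .
$$

\begin{definition}\label{def: contact}
Let $\sigma\geq0$. Two distinct indices $i$ and $j$ are \textit{in $\sigma$-contact} if $d(x_i,x_j)\geq r_i+r_j-1$ and there is a point $z_{ij}=z_{ji}$ such that
$$
\phi_i(z_{ij})\leq0,\qquad \phi_j(z_{ij})\leq0,\qquad \phi_k(z_{ij})>\sigma\quad\forall k\in I\setminus\{i,j\}.
$$
These pairs are the edges of the \textit{$\sigma$-contact graph} of the system, whose vertex set is $I$. The \textit{contact function} $\kappa_\sigma(r)$ is the supremum of the densities of the $\sigma$-contact graphs of systems with all radii at most $r$.

The space $X$ has \textit{bounded contact} if $\kappa_\sigma$ is bounded for some $\sigma$. It has \textit{subexponential contact} if $\log(1+\kappa_\sigma(r))=o(r)$ for some $\sigma$.
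\end{definition}

By the triangle inequality, every contact point satisfies
\begin{equation}\label{f: tangent}
-1\leq\phi_i(z_{ij})\leq0 .
\end{equation}

\section{More on contact graphs} \label{s: contact}

We give three criteria for contact graphs to be sparse.

\begin{proposition}\label{p: hyperbolic}
If $X$ is $\delta$-hyperbolic, then $\kappa_{4\delta+3}\leq1$.
\end{proposition}

\begin{proof}
Fix $o\in X$ and a system of balls. If $ij$ is an edge and $z:=z_{ij}$, then $(x_i,x_j)_z\leq1/2$. By \eqref{f: Gromov}, one of the two indices, say $i$, satisfies $(x_i,o)_z\leq\delta+1/2$. Assign the edge to this index. By \eqref{f: tangent},
$$
(z,o)_{x_i}=d(x_i,z)-(x_i,o)_z\geq r_i-\delta-3/2 .
$$
Suppose that another edge $ik$ is assigned to $i$, and let $z':=z_{ik}$. Then $(z,z')_{x_i}\geq r_i-2\delta-3/2$, so $d(z,z')\leq4\delta+3$. Hence $\phi_k(z)\leq4\delta+3$, contrary to the definition of contact. Thus each vertex receives at most one edge.
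\end{proof}

\begin{proposition}\label{p: minors}
Let $X\in\cX_{a,b}$. The following hold:
\begin{enumerate}
\item $\kappa_9(r)\leq\max(1,\nabla_r)$ for every positive integer $r$;
\item if $X$ excludes a minor, then $\kappa_9$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a $9$-contact graph of density greater than $1$, for a system with radii at most $r$. Deleting a vertex of valence at most $1$ does not decrease the density. So it suffices to bound the density of a subgraph $H$ in which all valences are at least $2$. Order its vertices. For each ordered pair $(i,j)$ of neighbours in $H$, choose a geodesic $P_{ij}$ from $x_i$ to $z_{ij}$. We claim that
\begin{equation}\label{f: apart}
d(P_{ij},P_{kl})>4 \qquad\text{if $k\neq i$ and $(k,l)\neq(j,i)$.}
\end{equation}
Indeed, if $u\in P_{ij}$, then $\phi_i(u)=\phi_i(z_{ij})-d(u,z_{ij})$. Since $\phi_k$ is $1$-Lipschitz,
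$$
\phi_k(u)-\phi_i(u)\geq\phi_k(z_{ij})-\phi_i(z_{ij}).
$$
The right hand side exceeds $9$ if $k\neq j$, and is at least $-1$ if $k=j$. Similarly, for $u'\in P_{kl}$, the difference $\phi_i(u')-\phi_k(u')$ exceeds $9$ if $l\neq i$, and is at least $-1$ otherwise. The sum of the two differences therefore exceeds $8$. It is at most $2\,d(u,u')$, which proves \eqref{f: apart}.

We prove (i). Applying $\nu$ to $r+1$ equally spaced points of $P_{ij}$ gives a walk $W_{ij}$ in $\Gamma$ from $\nu(x_i)$ to $\nu(z_{ij})$, with at most $r$ steps. For the pairs in \eqref{f: apart}, the walks $W_{ij}$ and $W_{kl}$ are disjoint. In particular $\nu(x_i)\notin W_{ji}$, because $i$ has a neighbour other than $j$. Whenever $i<j$, stop $W_{ij}$ just before it first meets $W_{ji}$. Now the sets $\bigcup_jW_{ij}$ are pairwise disjoint, and they exhibit $H$ as a minor of depth $r$ of $\Gamma$.

We prove (ii). For neighbours $i<j$, let $w_{ij}=w_{ji}$ be the first point of $P_{ij}$ that lies on $P_{ji}$, and stop both geodesics there. By \eqref{f: apart}, this point lies on none of the other chosen geodesics; in particular it is neither $x_i$ nor $x_j$. For each $i$ we build a finite topological tree, starting from $\{x_i\}$. For each neighbour $j$ in turn, follow $P_{ij}$ backwards from $w_{ij}$ until it meets the tree built so far, and add this arc. The trees of $i$ and $j$ meet exactly in the common leaf $w_{ij}$ if $i$ and $j$ are neighbours, and are disjoint otherwise. Their union is a finite graph embedded in $X$ which has $H$ as a minor. Mader's theorem now bounds $\rho(H)$.
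\end{proof}

Dvo\v r\'ak and Norin \cite{DN1} showed that $\nabla_r$ grows polynomially if $\sep_X(n)=O(n^{1-\vep})$; see also \cite{ER}. To reach the exponent $\gamma>1$ we need the following auxiliary result of the same type. Its proof combines sparsification with the usual regularisation and density increment arguments of extremal graph theory.

\begin{proposition}\label{p: separation}
Suppose that $X\in\cX_{a,b}$ and that $\sep_X(n)\leq n\,\omega(\log n)$ for all $n\geq1$, where $\omega$ is positive, nonincreasing and integrable on $[0,\infty)$. Then $X$ has subexponential contact.
\end{proposition}

\begin{proof}
By Proposition~\ref{p: minors}, it suffices to show that $\nabla_r\leq\e^{o(r)}$. For a finite graph $H$ with at least one edge, let $m(H)$ be its number of vertices, $\Delta(H)$ its maximum valence, and $K(H):=\Delta(H)/\rho(H)$. Note that $K(H)\geq2$. We omit the argument $H$ when it is clear.

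\smallskip
\textbf{Step I: a sparse cut.} \textit{If $H$ is a minor of depth $r\geq1$ of $\Gamma$, then its vertices split into two sets of size at most $2m/3$, joined by at most $C_1\,\Delta\, r\,m\,\omega(\log m)$ edges.}

By \cite[Theorem~1.1]{BSS}, $H$ has a spanning subgraph $H'$ with at most $4m$ edges, carrying positive weights, with the following property: the weight of any cut in $H'$ is between $1$ and $9$ times the number of edges of the same cut in $H$. In particular, the total weight at each vertex is at most $9\Delta$.

Each edge of $H'$ is realised in $\Gamma$ by one edge and two paths of length at most $r$, starting from the centres of the subgraphs that represent its endpoints. Hence $H'$ is a minor of a subgraph of $\Gamma$ with at most $9rm$ vertices. By Subsection~\ref{ss: graphs}, there is a set $Z$ of at most $C\,rm\,\omega(\log m)$ vertices such that all components of $H'\setminus Z$ have at most $m/2$ vertices. Group these components and the single points of $Z$ into two sets of size at most $2m/3$. Every edge of $H'$ between the two sets meets $Z$, so the cut has weight at most $9\Delta|Z|$.

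\smallskip
\textbf{Step II: regularisation.} \textit{Every $H$ has a subgraph $H_1$ with}
$$
\rho(H_1)\geq\frac{\rho}{48\log_2K},\qquad K(H_1)\leq72\log_2K .
$$

Pass to a subgraph with all valences at least $\rho$, and then to a bipartite subgraph with all valences at least $k:=\lceil\rho/2\rceil$. Call its sides $E$ and $F$, with $|E|\geq|F|$. Keep exactly $k$ edges at each vertex of $E$. Let $F_0$ be the set of vertices of $F$ of valence at most $k$, and for $j\geq1$ let $F_j$ be the set of those with valence in $(2^{j-1}k,2^jk]$. Then $|F_j|\leq2^{1-j}|E|$, and at most $4\log_2K$ of these sets are nonempty. Fix $j$ such that $F_j$ meets at least $k|E|/(4\log_2K)$ edges.

Retain $F_j$, and retain each vertex of $E$ independently with probability $2^{-j}$. Then delete all edges at the vertices of $F_j$ that still have more than $2k+1$ neighbours. By Markov's inequality, each edge meeting $F_j$ survives with probability at least $2^{-j-1}$. The expected number of vertices is at most $3\cdot2^{-j}|E|$. So some outcome has density at least $k/(24\log_2K)$, and its valences are at most $3k$.

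\smallskip
\textbf{Step III: conclusion.} Fix $\vep>0$. Let $H_0$ be a minor of depth $r$ of $\Gamma$ with $\rho(H_0)\geq1$. Among its subgraphs with at least one edge, let $H$ maximise
$$
\Phi(H):=\frac{\rho}{(\log_2K)^2}\,\exp\Big(Ar\int_{\max(\log m,\,\vep r)}^\infty\omega(t)\wrt t\Big),
$$
where $A>0$ is chosen below. The exponential factor does not decrease on passing to a subgraph. Hence Step~II gives $\log_2K\leq48\,\big(\log_2(72\log_2K)\big)^2$, so that $K\leq K_0$ for an absolute constant $K_0$. Set $A:=20\,C_1K_0$.

Suppose that $\log m>\vep r+1$, and set $\eta:=C_1K_0\,r\,\omega(\log m)$. The assumptions imply that $t\,\omega(t)\to0$ as $t\to\infty$, so $\eta\leq1/2$ for large $r$. The cut of Step~I contains at most a fraction $\eta$ of the edges. Therefore one of its sides induces a graph $H_1$ with $\rho(H_1)\geq(1-\eta)\rho$ and $K(H_1)\leq K/(1-\eta)$. Consequently
$$
\rho(H_1)\geq\e^{-2\eta}\rho,\qquad \log_2K(H_1)\leq\log_2K+2\eta\leq\e^{2\eta}\log_2K .
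$$
Since $m(H_1)\leq2m/3$, the exponent in $\Phi$ increases by at least $Ar\log(3/2)\,\omega(\log m)>6\eta$. Thus $\Phi(H_1)>\Phi(H)$, a contradiction.

Hence $\rho(H)\leq m(H)\leq\e^{\vep r+1}$. As $\omega$ is integrable, $\Phi(H_0)\leq\Phi(H)\leq\e^{2\vep r}$ for large $r$. Finally $K(H_0)\leq C^r$, so $\rho(H_0)\leq C\,r^2\e^{2\vep r}$.
\end{proof}

\section{$\ell^q$ bounds for sums over balls} \label{s: bounds}

The next result is the key estimate. Its proof uses only that $X$ is geodesic and that $V$ satisfies \eqref{f: count} with $b>1$.

\begin{theorem}\label{t: sampling}
Suppose that $\kappa_\sigma$ is finite, and set $\kappa:=1+\kappa_\sigma$. For all integers $r\geq0$ the following hold:
\begin{enumerate}
\item for all finite subsets $E$ and $F$ of $V$,
$$
\big|\{(x,y)\in E\times F: r-1<d(x,y)\leq r\}\big|\leq C\,\kappa(r)\,b^{r/2}\sqrt{|E|\,|F|};
$$
\item if $1<q<2$, then $\|T_r\|_q\leq C\,\kappa(r)\,b^{r/q}$.
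\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be the number of pairs in (i). Write $r=s+t$, with real $s,t\geq0$ to be chosen, and set
$$
\alpha:=(4C_0\,b^{s+\sigma})^{-1},\qquad \beta:=(4C_0\,b^{t+\sigma})^{-1}.
$$
We form a random system of balls, indexed by a subset of the disjoint union of $E$ and $F$. Include each $(x,s)$, $x\in E$, with probability $\alpha$, and each $(y,t)$, $y\in F$, with probability $\beta$, all independently.

Take one of the $N$ pairs $(x,y)$. Since $X$ is geodesic, there is a point $z$ with $d(x,z)\leq s$ and $d(y,z)\leq t$. By \eqref{f: count}, the expected number of other included indices $k$ with $\phi_k(z)\leq\sigma$ is at most
$$
\alpha\,C_0\,b^{s+\sigma}+\beta\,C_0\,b^{t+\sigma}=1/2 .
$$
So, with probability at least $\alpha\beta/2$, both $(x,s)$ and $(y,t)$ are included and are in $\sigma$-contact. Comparing the expected numbers of edges and vertices of the contact graph, we obtain
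$$
\tfrac12\,\alpha\beta N\leq\kappa(r)\,\big(\alpha|E|+\beta|F|\big).
$$
Therefore
$$
N\leq C\,\kappa(r)\,\big(b^t|E|+b^s|F|\big).
$$
If $b^{-r}\leq|E|/|F|\leq b^r$, choose $s$ and $t$ so that $b^{s-t}=|E|/|F|$. This gives (i). Otherwise \eqref{f: count} yields $N\leq C_0\,b^r\min(|E|,|F|)\leq C_0\,b^{r/2}\sqrt{|E|\,|F|}$.

To prove (ii), set $S_0:=T_0$ and $S_r:=T_r-T_{r-1}$. By (i), $S_r$ maps $\ell^{2,1}$ to $\ell^{2,\infty}$ with norm at most $C\kappa(r)\,b^{r/2}$. By \eqref{f: count}, $\|S_r\|_1\leq C_0\,b^r$. Real interpolation gives $\|S_r\|_q\leq C\kappa(r)\,b^{r/q}$. Since $\kappa$ is nondecreasing, (ii) follows by summation.
\end{proof}

For regular maps we use a different argument. It consists in cutting each geodesic at its highest point, for a slightly tilted height.

\begin{theorem}\label{t: regular}
Suppose that $X\in\cX_{a,b}$ admits a regular map into $\BH^{n+1}$, and that $1<q<2$. Then $\|T_r\|_q\leq C\,b^{r/q}$ for all $r$.
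\end{theorem}

\begin{proof}
In the upper half-space model, write the image of $v\in V$ as $(\xi_v,\eta_v)\in\BR^n\times(0,\infty)$, and set $h(v):=\lfloor\log\eta_v\rfloor$. Regularity provides $L\geq1$ such that
\begin{equation}\label{f: Lipschitz}
|h(v)-h(w)|\leq L,\qquad|\xi_v-\xi_w|\leq L\,\e^{h(v)}
\end{equation}
for neighbours $v$ and $w$ in $\Gamma$, and
\begin{equation}\label{f: box}
\big|\{v: h(v)=k,\ |\xi_v-\xi|\leq R\,\e^k\}\big|\leq L\,(1+R)^n
\end{equation}
for all $k\in\BZ$, $\xi\in\BR^n$ and $R>0$. Let $q'$ be the conjugate exponent of $q$, and fix $\vep>0$ so small that
$$
\e^{\vep n}<\min\big(b^{1/2},\,b^{1/q-1/q'}\big).
$$

A \textit{chain of length $s$} is a sequence $v_0,\ldots,v_s$ in $V$ with $d(v_i,v_j)\leq|i-j|+4$ for all $i,j$. Its consecutive terms are equal or neighbours. Any two points of $V$ at distance at most $s$ are joined by such a chain: apply $\nu$ to equally spaced points of a geodesic. A chain is \textit{steep} if $h(v_i)\leq h(v_0)-\vep i$ for all $i$. For a steep chain, \eqref{f: Lipschitz} gives
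\begin{equation}\label{f: cone}
|\xi_{v_s}-\xi_{v_0}|\leq C\,\e^{h(v_0)} .
\end{equation}
Let $D_s(m)$ be the set of endpoints of the steep chains of length $s$ starting at $m$, and set
$$
U_sg:=\sum_{m\in V}g(m)\,\One_{D_s(m)} .
$$

\smallskip
\textbf{Step I: $\|U_s\|_q\leq C\,b^{s/q}$.} By \eqref{f: count}, $|D_s(m)|\leq C\,b^s$, so $\|U_s\|_1\leq C\,b^s$. By interpolation, it suffices to prove that $\|U_s^*U_s\|_2\leq C\,b^s$. By \eqref{f: cone} and \eqref{f: box}, the sets $D_s(m)$ with a given value of $h(m)$ have bounded overlap.

Fix $m$ and an integer $k\geq0$. Let $W$ be the set of points of $D_s(m)$ that also belong to some $D_s(m')$ with $h(m')=h(m)+k$. We claim that
\begin{equation}\label{f: W}
|W|\leq C\,b^{s-k/(2L)} .
\end{equation}
Let $x\in W$, and let $v_0=m',\ldots,v_s=x$ be a steep chain. Set $i_0:=\lfloor k/L\rfloor$. Since $h(x)\leq h(m)$, \eqref{f: Lipschitz} implies that $i_0\leq s$ and $h(v_{i_0})\geq h(m)$. Choose $i\geq i_0$ maximising $h(v_i)+\vep i$. Then $v_i,\ldots,v_s$ is steep, and
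$$
h(m)-\vep i\leq h(v_i)\leq h(m)+k\leq h(m)+L(i+1).
$$
Two applications of \eqref{f: cone} give
$$
|\xi_{v_i}-\xi_m|\leq C\,\big(\e^{h(v_i)}+\e^{h(m)}\big)\leq C\,\e^{\vep i}\,\e^{h(v_i)} .
$$
So, by \eqref{f: box}, for each $i$ there are at most $C(i+1)\,\e^{\vep ni}\leq C\,b^{i/2}$ possibilities for $v_i$. Each of them leaves at most $C\,b^{s-i}$ possibilities for $x$. Summing over $i\geq i_0$ proves \eqref{f: W}.

The kernel of $U_s^*U_s$ is $|D_s(m)\cap D_s(m')|$. Consider its restriction to the pairs with $h(m')=h(m)+k$. By bounded overlap and \eqref{f: W}, its sums in $m'$ are at most $C\,b^{s-k/(2L)}$, and its sums in $m$ are at most $C\,b^s$. By Schur's test, its norm on $\ell^2$ is at most $C\,b^{s-k/(4L)}$. Summing these pieces and their adjoints completes Step~I.

\smallskip
\textbf{Step II: conclusion.} Let $d(x,y)\leq r$, and let $v_0=y,\ldots,v_r=x$ be a chain. Choose $t$ maximising $h(v_t)+\vep t$, and set $m:=v_t$. Then $x\in D_{r-t}(m)$. Moreover $h(v_i)\leq h(m)+\vep(t-i)$ for $i\leq t$, whence
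\begin{equation}\label{f: first part}
d(y,m)\leq t+4,\qquad|h(m)-h(y)|\leq Lt,\qquad|\xi_m-\xi_y|\leq C\,\e^{\vep t}\,\e^{h(m)} .
\end{equation}
Let $R_tf(m)$ be the sum of $f(y)$ over all $y$ satisfying \eqref{f: first part}. We have shown that $T_rf\leq\sum_{t=0}^rU_{r-t}R_tf$ for $f\geq0$. Now $\|R_t\|_\infty\leq C\,b^t$ by \eqref{f: count}, and $\|R_t\|_1\leq C(t+1)\,\e^{\vep nt}$ by \eqref{f: box}. By interpolation and Step~I,
$$
\|T_r\|_q\leq C\sum_{t=0}^rb^{(r-t)/q}\,(t+1)\,\e^{\vep nt}\,b^{t/q'}\leq C\,b^{r/q},
$$
where the last inequality follows from the choice of $\vep$.
\end{proof}

\section{The critical case on $\delta$-hyperbolic spaces} \label{s: critical}

Estimates of the following kind go back to A.~Ionescu \cite{Io} for symmetric spaces of rank one, and to A.~Veca \cite{Ve} for homogeneous trees. The last step of the proof is the summation argument of J.~Bourgain \cite{Bo}.

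\begin{proof}[Proof of Theorem~\ref{t: critical}]
By Lemma~\ref{l: reduction}, it suffices to show that $\cN$ is of restricted weak type $(2,2)$. The bounds for $p>2$ then follow by interpolation, since $\cM$ is bounded on $L^\infty$.

Fix $o\in X$, and set $\Sigma_j:=\{v\in V: j\leq d(o,v)<j+1\}$. For $x\in\Sigma_j$, $n\in\BZ$ and $r\geq0$, let
$$
G_n(x,r):=\{y\in\Sigma_{j+n}: d(x,y)\leq r\}.
$$
This set is empty unless $|n|\leq r+1$. Each of its points $y$ satisfies
\begin{equation}\label{f: product}
(x,y)_o\geq j+(n-r)/2 .
\end{equation}
If it is nonempty, then $\ell:=\max(0,j+(n-r)/2)$ is at most $d(o,x)$. Let $w$ be the point at distance $\ell$ from $o$ on a geodesic from $o$ to $x$. For $y\in G_n(x,r)$, \eqref{f: Gromov} gives $(w,y)_o\geq\ell-\delta$, so that $d(w,y)\leq(r+n)/2+1+2\delta$. By \eqref{f: count},
\begin{equation}\label{f: slice}
|G_n(x,r)|\leq C\,b^{(r+n)/2}.
\end{equation}
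Define
$$
M_nf(x):=\sup_{r\geq0}\,b^{-(r+n)/2}\sum_{y\in G_n(x,r)}|f(y)| .
$$
Since $a=b^{1/2}$, we have $\cN f\leq\sum_{n\in\BZ}b^{n/2}M_nf$. By \eqref{f: slice}, $\|M_n\|_\infty\leq C$.

We claim that $M_n$ is of weak type $(1,1)$ with constant $C\,b^{-n}$. Fix $j$ and $\lambda>0$. For each $x$ in the finite set $\Sigma_j\cap\{M_nf>\lambda\}$, choose $r_x$ such that
$$
\sum_{G_n(x,r_x)}|f|>\lambda\,b^{(r_x+n)/2}.
$$
Go through these points in order of decreasing $r_x$, and select $x$ if $G_n(x,r_x)$ is disjoint from the sets selected before. Then each $G_n(x',r_{x'})$ meets a selected set $G_n(x,r_x)$ with $r_x\geq r_{x'}$. By \eqref{f: product} and \eqref{f: Gromov}, $(x,x')_o\geq j+(n-r_x)/2-\delta$. Hence $x'$ belongs to $G_0(x,r_x-n+2+2\delta)$. By \eqref{f: slice},
$$
\big|\Sigma_j\cap\{M_nf>\lambda\}\big|\leq C\sum_{x\text{ selected}}b^{(r_x-n)/2}\leq\frac{C\,b^{-n}}{\lambda}\sum_{\Sigma_{j+n}}|f| .
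$$
Summation over $j$ proves the claim. By the Marcinkiewicz theorem, $\|M_n\|_{3/2}\leq C\,b^{-2n/3}$.

Let $E\subset V$ be finite. For every integer $N$ we have $\sum_{n\leq N}b^{n/2}M_n\One_E\leq C_2\,b^{N/2}$. The sum over $n>N$ has $\ell^{3/2}$ norm at most $C\,b^{-N/6}|E|^{2/3}$. Given $\lambda>0$, take the largest $N$ with $C_2\,b^{N/2}\leq\lambda/2$. Then
$$
\big|\{\cN\One_E>\lambda\}\big|\leq C\,\lambda^{-3/2}\,b^{-N/4}\,|E|\leq C\,\lambda^{-2}\,|E|,
$$
which is the required estimate.
\end{proof}

\section{Counterexamples} \label{s: examples}

In this section we prove Theorem~\ref{t: examples}. Rescaling the distance replaces $(a,b)$ by $(a^t,b^t)$ and does not affect $\cM$, so we may assume that $b=2$. The examples are metric graphs of bounded valence, endowed with length measure, which is locally doubling. Edges have length $1$ unless otherwise stated. The \textit{star} of a vertex is the ball of radius $1/2$ about it.

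\begin{proof}[Proof of Theorem~\ref{t: examples}~{\rm(i)}]
Here $\sqrt2<a<2$. We use a thinned version of the Diestel--Leader graph. Set $g(t):=\lfloor\log_2(1+t)\rfloor$. For $n\geq1$, let $\Lambda_n$ be the graph with levels $0,\ldots,n$, where level $j$ consists of the pairs $(u,v)$ of binary words of lengths $j$ and $g(n-j)$. Join $(u,v)$ to a pair $(u',v')$ in the next level if $u$ is a prefix of $u'$ and $v'$ is a prefix of $v$, possibly equal to $v$.

Consider the paths of length at most $r$ that start at a given vertex of level $j$, end at level $k$, and have extreme levels $j_-=\min(j,k)-s$ and $j_+=\max(j,k)+t$. Necessarily $|k-j|+2s+2t\leq r$. Such paths preserve the first $j_-$ letters of $u$ and the first $g(n-j_+)$ letters of $v$. So they have at most
$$
2^{k-j_-}\,2^{g(n-k)-g(n-j_+)}\leq2^{|k-j|+s+t}
$$
endpoints. Summing over $k$, $s$ and $t$, we see that balls of radius $r$ in $\Lambda_n$ have at most $C\,2^r$ vertices. If $j=n$, then $t=0$ and the left hand side is at most $2^s(1+r)$. So balls centred at level $n$ have at most $C(1+r)^2\,2^{r/2}$ vertices.

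Form a graph $\Lambda$ by identifying, for each $n$, one vertex of level $0$ in $\Lambda_n$ with the $n$th vertex of a ray. Balls of radius $r$ in $\Lambda$ still have at most $C\,2^r$ vertices. Let $X$ be obtained by attaching to each vertex of $\Lambda$ an infinite rooted binary tree with edges of length $\log_a2$. In these trees, balls of radius $r\geq1$ have measure comparable to $a^r$. This gives the lower bound in \eqref{f: pinched}. For a vertex $x$ of $\Lambda$,
$$
\mu\big(B_r(x)\big)\leq C\sum_{y\in\Lambda:\,d(x,y)\leq r}a^{r-d(x,y)} .
$$
Since $a<2$, this is at most $C\,2^r$, and it follows that $X\in\cX_{a,2}$. Since $a>\sqrt2$, it is at most $C\,a^n$ when $x$ has level $n$ in $\Lambda_n$ and $r=n+2$.

Let $E$ be the union of the stars of the vertices of level $0$ in $\Lambda_n$, so that $\mu(E)\asymp n$. Each of these vertices is at distance $n$ from each of the $2^n$ vertices of level $n$. Hence $\cM\One_E\geq c\,n\,a^{-n}$ on a set of measure at least $c\,2^n$. As $a^\tau=2$, restricted weak type $(\tau,\tau)$ would imply $n^\tau\leq Cn$ for all $n$. This is false, because $\tau>1$.

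It remains to bound the separation profile. Take a subgraph of $\Lambda_n$ with at most $N$ vertices, and set $w:=\lceil\sqrt N\rceil$. The levels in some residue class modulo $w$ contain at most $\sqrt N$ of its vertices; delete them. Each remaining component lies within $w$ consecutive levels. Since $2^{g(t+w)-g(t)}\leq2(1+w)$, the map $(u,v)\mapsto u$ is a homomorphism of the component into a tree, with fibres of size at most $2(1+w)$. So the subgraph has treewidth $O(\sqrt N)$. Every block of the graph underlying $X$ is an edge or lies in some $\Lambda_n$. Therefore $\sep_X(N)=O(\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: examples}~{\rm(ii)}]
Let $\mrT$ be the tree whose vertices are the dyadic intervals in $[0,\infty)$ of length $2^h$, $h\geq0$, each joined to its parent. We call $h$ the \textit{height}; the leaves have height $0$. Let $r$ be an integer. Within distance $r$ of a vertex of height $h$, the number of vertices of height $k$ is
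\begin{equation}\label{f: canopy}
2^{\lfloor(r+h-k)/2\rfloor}\quad\text{if $|h-k|\leq r$,}
\end{equation}
and is zero otherwise. Hence $\mrT\in\cX_{\sqrt2,2}$, and balls of radius $r\geq1$ centred at leaves have measure comparable to $2^{r/2}$.

Consider the finite subtree below a vertex of height $n$. Let $f$ equal $2^{k/2}$ on the stars of its $2^{n-k}$ vertices of height $k$, for $0\leq k\leq n$, and vanish elsewhere. Then $\|f\|_{L^{2,q}}\leq C\,n^{1/q}\,2^{n/2}$. By \eqref{f: canopy} with $r=n$ and $h=0$, we have $\cM f\geq c\,n$ on the stars of its $2^n$ leaves. Thus $\|\cM f\|_{L^{2,\infty}}\geq c\,n\,2^{n/2}$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: examples}~{\rm(iii)}]
Start from the tree $\mrT$ above. For each $i\geq2$ and each vertex $m$ of height $i^2$, consider the subtree formed by $m$ and its descendants down to height $i^2-i$. Glue a copy $A_m$ of this subtree to $\mrT$ along its $2^i$ leaves, and call $m'$ the root of $A_m$. Then attach a new copy $\mrT_m$ of $\mrT$, by identifying one of its vertices of height $i^2$ with $m'$. Let $X$ be the resulting graph.

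The intervals $[i^2-i,i^2]$ are disjoint. So each block of $X$ is an edge, or a finite binary tree glued to its mirror image along the leaves. Hence $X$ is planar.

Every vertex of $X$ lies in a subgraph isomorphic to $\mrT$. For a vertex of $A_m$, take $A_m$, the descendants in $\mrT$ of its leaves, and $\mrT_m$ without the proper descendants of $m'$. This gives the lower bound in \eqref{f: pinched}, with $a=\sqrt2$.

For the upper bound, let $Y:=\mrT\cup\bigcup_mA_m$. Let $\pi:Y\to\mrT$ fold each $A_m$ onto its original. This map is $1$-Lipschitz and at most two-to-one, so balls of radius $r$ in $Y$ have at most $C\,2^r$ vertices. Each $\mrT_m$ is attached at the single point $m'$. It is therefore enough to show that
\begin{equation}\label{f: Poincare}
\sum_m2^{-d(x,m')}\leq C\qquad\text{for every vertex $x$ of $Y$.}
\end{equation}
Let $h$ be the height of $\pi(x)$. By \eqref{f: canopy}, the sum of $2^{-d(\pi(x),m)}$ over the vertices $m$ of $\mrT$ of height $k$ is at most $C\min(1,2^{h-k})$. This controls the terms of \eqref{f: Poincare} with $i^2\geq h$. If $i^2<h$, then every path from $x$ to $m'$ passes through a leaf of $A_m$, so $d(x,m')\geq d(\pi(x),m)+2i$. These terms contribute at most $C\sum_i4^{-i}$. Thus \eqref{f: Poincare} holds, and $X\in\cX_{\sqrt2,2}$.

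Fix a vertex of $\mrT$ of height $n^2$, and let $E$ be the union of the stars of the $2^{n^2}$ leaves below it. Let $m$ be this vertex or one of its descendants, of height $i^2$ with $2\leq i\leq n$. Let $x$ be a leaf of $\mrT_m$ below $m'$. The $2^{i^2}$ leaves of $\mrT$ below $m$ are within distance $2i^2$ of $x$. On the other hand, $B_{2i^2+2}(x)$ is covered by the corresponding ball in $\mrT_m$ and by $B_{i^2+2}(m')$, so its measure is at most $C\,2^{i^2}$. Hence $\cM\One_E\geq c$ on the star of $x$. There are $(n-1)\,2^{n^2}$ such vertices $x$. So $\mu(\{\cM\One_E\geq c\})/\mu(E)\to\infty$ as $n\to\infty$, which rules out every weak type $(p,p)$ estimate with $p$ finite.
\end{proof}

\section{The main result and its consequences} \label{s: main}

\begin{proof}[Proof of Theorem~\ref{t: main}]
Since $b<a^2$, we have $\tau<2$. Let $q\in(\tau,2)$, so that $b^{1/q}<a$.

If $X$ has subexponential contact, then Theorem~\ref{t: sampling} gives
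$$
\|\cN\|_q\leq\sum_{r\geq0}a^{-r}\,\|T_r\|_q\leq C\sum_{r\geq0}\big(1+\kappa_\sigma(r)\big)\,\big(b^{1/q}/a\big)^r<\infty .
$$
By Lemma~\ref{l: reduction}, $\cM$ is bounded on $L^q(X)$. Interpolation with $L^\infty$ yields all $p>\tau$. If $\sep_X(n)=O(n/\log^\gamma n)$ with $\gamma>1$, then Proposition~\ref{p: separation} applies with $\omega(t)=C(1+t)^{-\gamma}$. This proves (i).

If $X$ has bounded contact, or admits a regular map into a real hyperbolic space, then $\|T_r\|_q\leq C\,b^{r/q}$, by Theorem~\ref{t: sampling} or Theorem~\ref{t: regular} respectively. By Lemma~\ref{l: reduction}, $\cM$ is of weak type $(\tau,\tau)$, hence bounded on $L^p(X)$ for $p>\tau$. Finally, Gromov hyperbolic spaces and spaces excluding a minor have bounded contact, by Propositions~\ref{p: hyperbolic} and~\ref{p: minors}. This proves (ii) and (iii).
\end{proof}

\begin{corollary}\label{c: surfaces}
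Suppose that $X$ satisfies \eqref{f: pinched} with $1<a\leq b<a^2$, and is one of the following:
\begin{enumerate}
\item a complete connected Riemannian surface of finite genus, with any number of ends, whose area measure is locally doubling;
\item a connected graph excluding a minor, for instance a planar graph, with the counting measure.
\end{enumerate}
Then $\cM$ is of weak type $(\tau,\tau)$ and bounded on $L^p(X)$ for $p>\tau$. In particular, if $a=b$, then $\cM$ is of weak type $(1,1)$.
\end{corollary}

\begin{proof}
By Euler's formula, a surface of finite genus excludes all large complete graphs as minors. In case (ii), \eqref{f: pinched} bounds the valence, so the associated metric graph belongs to $\cX_{a,b}$. Extend each function on the vertices so that it is constant on each star. Then the discrete maximal function is dominated, up to a constant, by the continuous one on the corresponding stars. In both cases Theorem~\ref{t: main}~(ii) applies.
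\end{proof}

\begin{corollary}\label{c: thin}
Suppose that $b<a^2$, and that $X\in\cX_{a,b}$ is quasi-isometric to the product of a noncompact symmetric space of rank one and a connected Lie group of polynomial growth. Then $\cM$ is bounded on $L^p(X)$ for all $p>\tau$.
\end{corollary}

\begin{proof}
D.~Hume, J.~Mackay and R.~Tessera \cite{HMT} proved that such products have separation profile $O(n^{1-\vep})$ for some $\vep>0$. Apply Theorem~\ref{t: main}~(i).
\end{proof}

The last corollary applies, in particular, to products of Gromov hyperbolic spaces.

\begin{corollary}\label{c: products}
Let $X_1,\ldots,X_k$ be geodesic metric measure spaces with subexponential contact. Let $X$ be their product, with the product measure and the distance $(d_1^2+\cdots+d_k^2)^{1/2}$. If $X\in\cX_{a,b}$ with $b<a^2$, then $\cM$ is bounded on $L^p(X)$ for all $p>\tau$.
\end{corollary}

\begin{proof}
A product of balls of radius $r$ lies between balls of $X$ of radii $r$ and $\sqrt k\,r$. So in each factor the measures of unit balls are bounded below, and those of balls of any fixed radius are bounded above. Discretise $X_i$ as in Subsection~\ref{ss: net}. Let $N_i(r)$ be the largest number of points of the discretisation in a closed ball of radius $r$. Since $X_i$ is geodesic, $N_i(r+s)\leq N_i(r+2)\,N_i(s+2)$. Hence $h_i:=\lim_{r\to\infty}r^{-1}\log N_i(r)$ exists. Let $|h|$ be the Euclidean norm of $(h_1,\ldots,h_k)$.

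A product of suitably centred balls of radii $rh_i+2$ has measure at least $\e^{r|h|^2-o(r)}$, and lies in a ball of radius $r|h|+2\sqrt k$. Therefore $|h|\leq\log b$.

Fix $q\in(\tau,2)$ and $\vep>0$. Let $I_r$ and $I_r^i$ denote integration over balls of radius $r$ in $X$ and $X_i$. Apply Theorem~\ref{t: sampling} to $X_i$, with $\e^{h_i+\vep/2}$ in place of $b$. The comparison in the proof of Lemma~\ref{l: reduction} then gives $\|I_r^i\|_q\leq C\,\e^{(h_i/q+\vep)r}$. For $r\geq1$, the kernel of $I_r$ is dominated by the sum of the kernels of $I_{r_1}^1\otimes\cdots\otimes I_{r_k}^k$, over the vectors of positive integers $(r_1,\ldots,r_k)$ of norm at most $r+\sqrt k$. By the Cauchy--Schwarz inequality,
$$
\|I_r\|_q\leq C\,r^k\,\e^{k\vep r}\,b^{r/q}.
$$
Since $\cM_\infty f\leq C\sum_{r\geq1}a^{-r}I_r|f|$, a small choice of $\vep$ shows that $\cM$ is bounded on $L^q(X)$. Interpolation with $L^\infty$ completes the proof.
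\end{proof}

\end{document}
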